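\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\newcommand{\St}{\mathrm{St}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Ideals in the group algebra of $\SL_\infty(\F_q)$\\ in the defining characteristic}
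\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\geq 5$ be a power of a prime $p$. We prove that over any field of characteristic $p$, the group algebras of $\GL_\infty(\F_q)$ and of the simple group $\SL_\infty(\F_q)$ contain two-sided ideals that are not finitely generated. The proof embeds in the lattice of ideals the lattice of subfunctors of a single functor on the category of tilting modules for $\SL_3$ (or $\SL_4$ when $p=2$). The ideals we construct all lie between a principal ideal and its square, so they cannot be told apart by irreducible representations.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we study two-sided ideals in the group algebras of the stable linear groups
\[
\GL_\infty(\F_q)=\bigcup_n \GL_n(\F_q)\qquad\text{and}\qquad \SL_\infty(\F_q)=\bigcup_n\SL_n(\F_q).
\]
Such an ideal amounts to a compatible sequence of ideals in the group algebras of the finite groups $\GL_n(\F_q)$ or $\SL_n(\F_q)$. It is finitely generated exactly when one term of the sequence generates the rest.

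\begin{definition}[{\bf Ascending chain condition}]
A ring satisfies the \emph{ascending chain condition} (ACC) if every ascending chain of two-sided ideals is eventually constant. Equivalently, every two-sided ideal is finitely generated.
\end{definition}

Formanek--Lawrence \cite{FL} proved that the rational group algebra of the finitary symmetric group satisfies ACC. Zalesskii later initiated a program to describe the ideals in group algebras of simple locally finite groups; see \cite{Za}. After the alternating group, the first examples of such groups that have no faithful finite-dimensional representation are the groups $\SL_\infty(\F_q)$. This leads to the following problem.

\begin{problem}\label{prob:acc}
Let $K$ be a field of the same characteristic as $\F_q$. Does $K[\SL_\infty(\F_q)]$ satisfy ACC?
\end{problem}

To our knowledge the answer has not been determined for any $q$. We show that it is negative for all but three values of $q$.

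\begin{theorem}[{\bf Failure of the ascending chain condition}]\label{thm:main}
Let $q\geq 5$ be a power of a prime $p$, and let $K$ be any field of characteristic $p$. Then neither $K[\GL_\infty(\F_q)]$ nor $K[\SL_\infty(\F_q)]$ satisfies ACC.
\end{theorem}

Theorem~\ref{thm:main} includes every characteristic. It does not cover the fields $\F_2$, $\F_3$ and $\F_4$, and we leave Problem~\ref{prob:acc} open for them.

\para{Ideals from functors}
Fix $r\geq 2$. Let $\cT$ be the category of finite-dimensional tilting modules for the algebraic group $\SL_r$ over $\F_q$, and let $U$ be the natural module. By a \emph{functor on $\cT$} we mean an $\F_q$-linear covariant functor from $\cT$ to vector spaces. A functor is \emph{Noetherian} if every ascending chain of its subfunctors is eventually constant. The main step in the proof of Theorem~\ref{thm:main} transfers information from the single algebraic group $\SL_r$ to the whole sequence of finite groups $\GL_n(\F_q)$.

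\begin{theorem}[{\bf Embedding theorem}]\label{thm:embed}
Let $2\leq r\leq q-2$ and $m\geq 1$. There is a principal two-sided ideal $\fa$ of $\F_q[\GL_\infty(\F_q)]$, and for each subfunctor $\cF$ of the functor $\Hom_{\SL_r}(U^{\otimes m},-)$ on $\cT$ a two-sided ideal $I(\cF)$, such that $\fa^2\subseteq I(\cF)\subseteq \fa$ and
\[
I(\cF')\subseteq I(\cF)\iff \cF'\subseteq \cF .
\]
\end{theorem}

Skew Howe duality relates subfunctors of $\Hom_{\SL_r}(U^{\otimes m},-)$ to sub-bimodules of $E^{\otimes m}\otimes R$, where $E$ is the natural module of $\GL_\infty(\F_q)$ and $R$ is a quotient of the group algebra. The difficulty is to find the extra factor $E^{\otimes m}$ inside the group algebra itself. We obtain it from the divided power $\Gamma^cE$ with $c=q+q^2+\cdots+q^m$. For the algebraic group, this divided power maps onto a tensor product of $m$ Frobenius twists of $E$. For the group of $\F_q$-points, each of these twists is $E$ again.

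To deduce Theorem~\ref{thm:main} we need one of the functors $\Hom_{\SL_r}(U^{\otimes m},-)$ to be non-Noetherian. We derive this from standard properties of tilting modules in Proposition~\ref{pr:nonnoeth}. That argument is by contradiction, so it does not give an explicit chain.

\para{Relation with other work}
\begin{itemize}
\item In positive characteristic, ideals in group algebras of locally finite groups have mostly been studied through Zalesskii's \emph{inductive systems} of irreducible representations \cite{Za}. See Baranov--Kleshchev \cite{BK} for the symmetric and alternating groups, and Baranov--Suprunenko \cite{BS} for groups of type $A$. An inductive system determines an ideal only up to its radical. All the ideals in Theorem~\ref{thm:embed} have the same radical.

\item Putman--Sam \cite{PS} and Sam--Snowden \cite{SS} proved Noetherian properties for sequences of representations of $\GL_n(\F_q)$, valid also in the defining characteristic. These concern representations built from boundedly many vectors and covectors, and do not apply to the regular bimodule. In the negative direction, Ganapathy \cite{Ga} constructed a finitely generated $\GL$-algebra in characteristic $2$ that is not Noetherian.

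\item Coulembier \cite{Co} identifies the tensor ideals of a rigid category with the subfunctors of $\Hom(\mathbf 1,-)$. Definition~\ref{def:W} is a variant of that correspondence. The use of the identity $x^q=x$ to compare polynomial functors of different degrees is familiar from Kuhn's work \cite{Ku}.

\item Propositions~\ref{pr:infinite} and~\ref{pr:finite} belong to the theory of cells of tilting modules, for which see Andersen \cite{An} and Rasmussen \cite{Ra}. We give direct proofs that also cover small primes. The second move in Lemma~\ref{lem:moves} is modeled on the reflections of Chuang--Rouquier \cite{CR}. The functorial argument in \S\ref{ss:dual} follows the pattern of Auslander's criterion for finite representation type \cite{Au}.
\end{itemize}

\section{Functors on tilting modules}\label{sec:tilting}

Throughout the paper $k=\F_q$ has characteristic $p$. In this section we take
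\[
r=3\ \text{ if $p$ is odd},\qquad r=4\ \text{ if $p=2$},
\]
and we prove the following.

\begin{proposition}[{\bf A non-Noetherian functor}]\label{pr:nonnoeth}
For some $m\geq 1$ the functor $\Hom_{\SL_r}(U^{\otimes m},-)$ on $\cT$ is not Noetherian.
\end{proposition}

\subsection{Tilting modules: basic properties}

Set $H=\SL_r$, and let $H_1$ be its first Frobenius kernel. We write $Z^{(1)}$ for the Frobenius twist of a module $Z$, and $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$. The \emph{gaps} of a weight $\lambda=(\lambda_1,\ldots,\lambda_r)$ are the numbers $\lambda_i-\lambda_{i+1}$. A dominant weight is \emph{restricted} if all its gaps are less than $p$. Let $\delta=(r-1,\ldots,1,0)$.

For both $\GL_r$ and $\SL_r$ there is one indecomposable tilting module $T(\lambda)$ for each dominant weight $\lambda$. It is defined over $\F_p$ and absolutely indecomposable, and the characters $\ch T(\lambda)$ form a basis of the character ring. An indecomposable tilting $\GL_r$-module stays indecomposable over $\SL_r$, and two of them become isomorphic exactly when they differ by a power of $\det$. We will use the following known facts.

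\begin{enumerate}
\item[(T1)] Tilting modules are closed under duals, summands and tensor products. In particular $T(\lambda+\mu)\mid T(\lambda)\otimes T(\mu)$. The modules $\bigwedge^iU$ are tilting. See \cite[II.E]{Ja}.

\item[(T2)] The module $T(\lambda)$ is projective over $H_1$ if and only if all gaps of $\lambda$ are at least $p-1$ \cite[II.E.8]{Ja}. The Steinberg module $\St=T((p-1)\delta)$ is self-dual over $H$ and absolutely simple over $H_1$, and
\[
\ch\St=\prod_{i<j}\frac{x_i^p-x_j^p}{x_i-x_j}.
\]
If $Z$ is tilting then so is $\St\otimes Z^{(1)}$ \cite[II.3.19 and II.E.9]{Ja}.

\item[(T3)] If the Weyl characters of highest weights $\lambda$ and $\mu$ both occur in an indecomposable tilting $\GL_r$-module, then $\lambda+\delta$ and $\mu+\delta$ have the same multiset of residues modulo $p$. This is a consequence of the linkage principle \cite[II.6]{Ja}.

\item[(T4)] Only finitely many indecomposable tilting $H$-modules have dimension prime to $p$. For $p\geq r$ they are those with highest weight in the fundamental alcove \cite{GM,AP}. For $r=4$ and $p=2$ the only one is the trivial module, by the description of the semisimplification of the tilting category of $\GL_r$ in \cite{BEEO}.

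\item[(T5)] If $\lambda$ is a partition of $m$ with at most $r$ parts, and no nonzero part is repeated $p$ times, then $T(\lambda)\mid U^{\otimes m}$ \cite{Ma,BrK}.
\end{enumerate}

\begin{definition}
A tilting $H$-module $T$ \emph{generates $\St$} if $\St\mid T\otimes Y$ for some tilting module $Y$.
\end{definition}

\subsection{Modules that generate the Steinberg module}

\begin{proposition}[{\bf Infinitely many generators}]\label{pr:infinite}
Infinitely many pairwise non-isomorphic indecomposable tilting $H$-modules generate $\St$.
\end{proposition}

In this subsection we work with $\GL_r$-modules. Their characters are symmetric Laurent polynomials in $x_1,\ldots,x_r$. The \emph{numerator} of a character $\chi$ is the alternating Laurent polynomial
\[
N(\chi)=\chi\cdot\prod_{i<j}(x_i-x_j).
\]
For integers $a\not\equiv b \pmod p$, say that $\chi$ has \emph{type $(a,b)$} if every exponent vector in $N(\chi)$ is congruent modulo $p$ to a permutation of $(a,\ldots,a,b)$. Let $C(a,b)$ be the group of virtual characters of this type. By (T3) and Weyl's character formula, $C(a,b)$ has a basis consisting of characters of indecomposable tilting modules. Moreover, projecting the character of a tilting module to $C(a,b)$ amounts to passing to a direct summand.

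\begin{definition}[{\bf The invariant $\eps_{a,b}$}]
Put $y_i=x_i^p$. For $\chi\in C(a,b)$, write the part of $N(\chi)$ with exponents congruent to $(a,\ldots,a,b)$, in this order, as
\[
(x_1\cdots x_{r-1})^a\,x_r^b\cdot g(y_1,\ldots,y_{r-1};y_r).
\]
We define $\eps_{a,b}(\chi)=g(y_1,\ldots,y_{r-2},y;y)$, a Laurent polynomial in $y_1,\ldots,y_{r-2},y$. For a module $T$ we write $\eps_{a,b}(T)$ for $\eps_{a,b}(\ch T)$.
\end{definition}

Note that $g$ is alternating in its first $r-1$ variables. The map $\eps_{a,b}$ depends on the integers $a$ and $b$, and not only on their residues:
\begin{equation}\label{eq:shift}
\eps_{a,b}=y\cdot\eps_{a,b+p},\qquad\qquad \eps_{a,b}=y_1\cdots y_{r-2}\,y^2\cdot \eps_{a+p,b+p}.
\end{equation}

\begin{lemma}\label{lem:kernel}
The kernel of $\eps_{a,b}$ is spanned by the characters of the $H_1$-projective indecomposable tilting modules of type $(a,b)$.
\end{lemma}

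\begin{proof}
Since $g$ is alternating in its first $r-1$ variables, it vanishes at $y_{r-1}=y_r$ if and only if it is divisible by $\prod_{i<j}(y_i-y_j)$. The other residue parts of $N(\chi)$ are obtained from this one by permuting the variables and changing signs. So $\eps_{a,b}(\chi)=0$ if and only if $\prod_{i<j}(y_i-y_j)$ divides $N(\chi)$. By (T2), this says that $\ch \St$ divides $\chi$ in the character ring.

The module $\St\otimes T(\mu)$ is $H_1$-projective. It is therefore the sum of $T((p-1)\delta+\mu)$ and of $H_1$-projective tilting modules with smaller highest weights. By (T2) and triangularity, the multiples of $\ch\St$ are exactly the integer combinations of characters of $H_1$-projective tilting modules.
\end{proof}

\begin{lemma}[{\bf Two moves}]\label{lem:moves}
Let $a\not\equiv b\pmod p$ and $s\in\{1,-1\}$. Suppose that either
\begin{enumerate}
\item[\rm(i)] $(a',b')=(a,b+s)$ and $b+s\not\equiv a\pmod p$, or
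\item[\rm(ii)] $b=a+s$ and $(a',b')=(b,a)$.
\end{enumerate}
Let $T$ be an indecomposable tilting module of type $(a,b)$ that is not $H_1$-projective. Then there is an indecomposable tilting module $T'$ of type $(a',b')$, not $H_1$-projective, such that $\eps_{a',b'}(T')=\pm\eps_{a,b}(T)$ and $T\mid T'\otimes Y$ for some tilting module $Y$.
\end{lemma}

\begin{proof}
Write $U_1=U$ and $U_{-1}=U^*$. Let $A$ be the operation of tensoring with $U_s$ in case (i), or with $\bigwedge^{r-2}U_s$ in case (ii), and then taking the summand of type $(a',b')$. We claim that for $\chi\in C(a,b)$,
\begin{equation}\label{eq:move}
\eps_{a',b'}(A\chi)=\eps_{a,b}(\chi)\ \text{ in case (i)},\qquad \eps_{a',b'}(A\chi)=-\eps_{a,b}(\chi)\ \text{ in case (ii)}.
\end{equation}

In case (i) the numerator is multiplied by $\sum_i x_i^s$. Consider the part of the product with residues $(a,\ldots,a,b+s)$. A factor $x_i^s$ with $i<r$ could contribute only together with a monomial having two exponents not congruent to $a$, and $N(\chi)$ contains no such monomial. So only $x_r^s$ contributes, and $g$ is unchanged.

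In case (ii) the numerator is multiplied by the sum of the monomials $\prod_{j\in S}x_j^s$ with $|S|=r-2$. Consider the part of the product with residues $z=(b,\ldots,b,a,b)$. The part of $N(\chi)$ having residue $b$ in position $i$ contributes exactly when $i\neq r-1$ and $S$ is the complement of $\{i,r-1\}$. Indeed, $z$ has $r-1$ entries not congruent to $a$, and their positions must all lie in $S\cup\{i\}$. The contribution of $i=r$ is $x^z g(y_1,\ldots,y_{r-1};y_r)$. The contribution of $i\leq r-2$ is $-x^z$ times the result of exchanging $y_i$ and $y_r$ in $g$. There $y_{r-1}$ and $y_r$ both occupy alternating slots, so this polynomial vanishes at $y_{r-1}=y_r$. Finally, we exchange $x_{r-1}$ and $x_r$ to bring $z$ to the standard order, which introduces a sign. This proves \eqref{eq:move}.

The passage from $(a',b')$ back to $(a,b)$ is a move of the same kind, with $-s$ in place of $s$. Let $B$ be the corresponding operation. By \eqref{eq:move}, $A$ and $B$ induce mutually inverse maps between $C(a,b)/\ker\eps_{a,b}$ and $C(a',b')/\ker\eps_{a',b'}$. By Lemma~\ref{lem:kernel} these groups have bases given by the indecomposable tilting modules that are not $H_1$-projective. In these bases both maps have nonnegative integer entries.

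Write $A[T]=\sum c_i[T_i]$ with $c_i\geq 1$. Each $B[T_i]$ is nonzero and nonnegative, and $\sum c_iB[T_i]=[T]$. So the sum has a single term $[T']$, with coefficient $1$, and $B[T']=[T]$. In particular $T$ is a summand of $BT'$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:infinite}]
Let $T_0=T(\lambda)$, where
\[
\lambda+\delta=\big((r-2)p+1,\ (r-2)p,\ \ldots,\ p,\ 0\big).
\]
This module has type $(0,1)$, and the gaps of $\lambda$ are $0,p-1,\ldots,p-1$. By (T2) it is not $H_1$-projective, so $\eps_{0,1}(T_0)\neq 0$. By (T1) we have $\St\m\mid T_0\otimes T(p-1,0,\ldots,0)$ over $H$, so $T_0$ generates $\St$.

Given $T_n$ of type $(n,n+1)$, we apply Lemma~\ref{lem:moves} along the sequence
\[
(n,n+1)\longrightarrow(n+1,n)\longrightarrow(n+1,n-1)\longrightarrow\cdots\longrightarrow(n+1,n+2-p).
\]
This consists of one move of kind (ii) and $p-2$ moves of kind (i). The resulting module $T_{n+1}$ has type $(n+1,n+2)$. We have $T_n\mid T_{n+1}\otimes Y$ for some tilting module $Y$, so every $T_n$ generates $\St$. By \eqref{eq:shift},
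\[
\eps_{n,n+1}(T_n)=\pm y^{-n}\,\eps_{0,1}(T_0).
\]

Suppose that $T_{n'}\simeq T_n\otimes\det^j$. Comparing types gives $n+j=n'+ph$ for some integer $h$. Since $\eps_{n+j,n+j+1}(T_n\otimes \det^j)=\eps_{n,n+1}(T_n)$, the second formula in \eqref{eq:shift} gives
\[
y^{-n'}=\pm(y_1\cdots y_{r-2}\,y^2)^h\,y^{-n}.
\]
As $r\geq 3$, the exponent of $y_1$ shows that $h=0$, and then $n=n'$. Thus the $T_n$ are pairwise non-isomorphic over $H$.
\end{proof}

\subsection{Tensoring with the Steinberg module}

We now return to $H$-modules.

\begin{proposition}[{\bf Finitely many summands suffice}]\label{pr:finite}
There is a finite set $\cQ$ of indecomposable tilting modules with the following property: if $T$ generates $\St$, then $Q\mid \St\otimes T$ for some $Q\in\cQ$.
\end{proposition}

\begin{proof}
Let $\cQ$ consist of the modules $T((p-1)\delta+\lambda+p\mu)$ with $\lambda$ restricted and $\dim T(\mu)$ prime to $p$. This set is finite by (T4).

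Suppose that $\St\mid T\otimes Y$. Any module $X$ is a summand of $X\otimes X^*\otimes X$, so $\St\mid \St^{\otimes 3}$. Hence $\St\mid(\St\otimes T)\otimes Y'$, where $Y'=Y\otimes \St$. By the Krull--Schmidt theorem, $\St\mid Q\otimes Y'$ for some indecomposable summand $Q$ of $\St\otimes T$. By (T2) we can write $Q=T((p-1)\delta+\lambda+p\mu)$ with $\lambda$ restricted and $\mu$ dominant. We will show that $Q\in \cQ$.

Set $Z=T(\mu)^{(1)}$. The module $\St\otimes Z\otimes T(\lambda)$ is tilting and has the same highest weight as $Q$, so it contains $Q$ as a summand. Thus $\St\mid Z\otimes \St\otimes T(\lambda)\otimes Y'$. We apply the functor $\Hom_{H_1}(\St,-)$, which takes values in $H$-modules. Since $H_1$ acts trivially on $Z$, the trivial module is a summand of
\[
Z\otimes \Hom_{H_1}\big(\St,\ \St\otimes T(\lambda)\otimes Y'\big).
\]

We finish with an observation of Benson--Carlson \cite{BC}. A pair of maps $k\to Z\otimes X\to k$ with composition $1$ yields an endomorphism $Z\to X^*\to Z$ of trace $1$. But $Z$ is absolutely indecomposable, so each of its endomorphisms is a scalar plus a nilpotent. Therefore $\dim Z$ is nonzero in $k$, and $Q\in \cQ$.
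\end{proof}

\subsection{A self-dual functor}\label{ss:dual}

\begin{proof}[Proof of Proposition~\ref{pr:nonnoeth}]
By Propositions~\ref{pr:infinite} and~\ref{pr:finite}, there is an indecomposable tilting module $Q$ such that $Q\mid \St\otimes T$ for infinitely many indecomposable $T\in \cT$. Let $\omega\colon\End_H(Q)\to k$ be the quotient by the radical. We define a functor $F$ on $\cT$ by
\[
F(T)=\Hom_H(Q,\St\otimes T)\big/\big\{f\ \big|\ \omega(hf)=0\text{ for all }h\colon \St\otimes T\to Q\big\}.
\]
The dimension of $F(T)$ is the multiplicity of $Q$ as a summand of $\St\otimes T$. So $F$ is nonzero on infinitely many indecomposable modules.

\para{$F$ has infinite length}
Let $S$ be a simple functor, and let $T$ be indecomposable with $S(T)\neq 0$. Then $S$ is a quotient of $\Hom_H(T,-)$. The latter has a unique maximal subfunctor, consisting of the maps that are not split injections. Hence $S$ vanishes on all other indecomposable modules. A functor of finite length is therefore nonzero on only finitely many indecomposable modules.

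\para{$F$ is self-dual}
Let $X\mapsto X^\circ$ be the contravariant duality obtained by letting $H$ act on $X^*$ through transposition. It commutes with tensor products and satisfies $X^\circ\simeq X$ for $X$ tilting. Fix such isomorphisms for $Q$ and $\St$. Then $f'\mapsto f'^\circ$ identifies $\Hom_H(Q,\St\otimes T^\circ)$ with $\Hom_H(\St\otimes T,Q)$. Since $\omega(e^\circ)=\omega(e)$ for all $e\in\End_H(Q)$, the formula $\langle f,f'\rangle=\omega(f'^\circ f)$ defines a perfect pairing
\[
F(T)\times F(T^\circ)\to k,
\]
under which $F(h)$ is adjoint to $F(h^\circ)$. For a subfunctor $F'\subseteq F$, the annihilators of the spaces $F'(T^\circ)$ therefore form a subfunctor of $F$. This operation reverses strict inclusions.

It follows that if $F$ were Noetherian it would also be Artinian, and so would have finite length. Thus $F$ is not Noetherian.

Since $F$ is a quotient of $\Hom_H(\St\otimes Q,-)$, there is an indecomposable summand $T(\lambda)$ of $\St\otimes Q$ such that $\Hom_H(T(\lambda),-)$ is not Noetherian. By (T2) all gaps of $\lambda$ are positive, so we may take $\lambda$ to be a partition with distinct parts. By (T5) we have $T(\lambda)\mid U^{\otimes m}$ for some $m\geq 1$, which completes the proof.
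\end{proof}

\section{From functors to ideals}\label{sec:embed}

In this section we prove Theorem~\ref{thm:embed}. We fix any $r$ with $2\leq r\leq q-2$ and any $m\geq 1$, and again set $H=\SL_r$. We write $G=\GL_\infty(k)$ and $G_n=\GL_n(k)$.

\subsection{The bimodule $E^{\otimes m}\otimes R$}

Let $E$ be the natural left $G$-module, with basis $e_1,e_2,\ldots$, and let $E_n$ be the span of $e_1,\ldots,e_n$. Let $E^\vee$ be the span of the dual basis $e_1^*,e_2^*,\ldots$; it is a right $G$-module. Set
\[
\Lambda=\textstyle\bigwedge(E\otimes U)\simeq(\bigwedge E)^{\otimes r},\qquad \Lambda_n=\bigwedge(E_n\otimes U)\simeq(\bigwedge U)^{\otimes n}.
\]
The actions of $G$ and $\GL_r$ on $\Lambda$ commute. Let $R$ be the image of $k[G]$ in $\End(\Lambda)$, and let $R_n\subset R$ be the image of $k[G_n]$. The space $\Lambda_n$ is a tensor factor of $\Lambda$, and $G_n$ acts trivially on the complementary factor. We may therefore regard $R_n$ as a subalgebra of $\End(\Lambda_n)$.

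\begin{lemma}[{\bf Skew Howe duality}]\label{lem:howe}
We have $R_n=\End_{\GL_r}(\Lambda_n)$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.11]{Do} and \cite{AR}, the algebra $\End_{\GL_r}(\Lambda_n)$ is the image of the distribution algebra of $\GL_n$. It is thus generated by the projections to the $\GL_n$-weight spaces and by the divided powers of the root operators. The weights lie in $\{0,\ldots,r\}^n$. Since $r\leq q-2$, they give distinct characters of the diagonal subgroup of $G_n$, so the projections lie in $R_n$. A root subgroup acts by a polynomial in its parameter, of degree at most $r$, whose coefficients are the divided powers. By interpolation these lie in $R_n$ as well.
\end{proof}

We make $E^{\otimes m}\otimes R$ into a $k[G]$-bimodule by setting $g(v\otimes f)g'=gv\otimes gfg'$. To an element $w=v_1\otimes\cdots\otimes v_m\otimes f$ of $E_n^{\otimes m}\otimes R_n$ we associate the $\GL_r$-map
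\[
\widehat w\colon U^{\otimes m}\to\End(\Lambda_n),\qquad \widehat w(u_1\otimes\cdots\otimes u_m)(z)=(v_1\otimes u_1)\wedge\cdots\wedge(v_m\otimes u_m)\wedge f(z),
\]
and we extend this assignment linearly. Note that $\End(\Lambda_n)$ is a tilting module.

\begin{definition}[{\bf The bimodule $W(\cF)$}]\label{def:W}
Given a subfunctor $\cF$ of $\Hom_H(U^{\otimes m},-)$, let $W(\cF)$ be the set of $w\in E^{\otimes m}\otimes R$ such that $\widehat w\in \cF(\End(\Lambda_n))$. Here $n$ is any integer with $w\in E_n^{\otimes m}\otimes R_n$.
\end{definition}

Replacing $n$ by $n'>n$ composes $\widehat w$ with the map $\End(\Lambda_n)\to\End(\Lambda_{n'})$ given by $f\mapsto f\otimes\id$. This is a split injection of $H$-modules, because $\Lambda_n\otimes 1$ is a summand of $\Lambda_{n'}$. So the definition does not depend on $n$. Multiplying $w$ on either side by an element of $G_n$ composes $\widehat w$ with an $H$-endomorphism of $\End(\Lambda_n)$. Hence $W(\cF)$ is a sub-bimodule.

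\begin{lemma}\label{lem:realize}
If $\cF'\not\subseteq\cF$, then for some $n\geq m$ there are $\alpha,\beta\in k[G_n]$ such that the element
\[
w=\alpha\,(e_1\otimes\cdots\otimes e_m\otimes 1)\,\beta
\]
lies in $W(\cF')$ but not in $W(\cF)$.
\end{lemma}

\begin{proof}
Choose an indecomposable $T\in\cT$ and a map $\varphi\in\cF'(T)\setminus\cF(T)$. Since $\varphi\colon U^{\otimes m}\to T$ is nonzero, $T$ extends to a tilting $\GL_r$-module that is homogeneous of degree $m$. The map $\varphi$ is then $\GL_r$-equivariant. Choose $d\geq 0$ so that the highest weight of $T\otimes \det^d$ is a partition. By (T1) the module $T\otimes\det^d$ is a summand of a tensor product of exterior powers of $U$. It is therefore a summand of $\Lambda_n$ for some $n\geq m+d$.

Let $L\simeq\det^d$ be the summand of $\Lambda_n=(\bigwedge U)^{\otimes n}$ that has degree $r$ in the factors $m+1,\ldots,m+d$ and degree $0$ in the others. The map
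\[
u_1\otimes\cdots\otimes u_m\otimes z\mapsto (e_1\otimes u_1)\wedge\cdots\wedge(e_m\otimes u_m)\wedge z
\]
identifies $U^{\otimes m}\otimes L$ with another summand of $\Lambda_n$. By Lemma~\ref{lem:howe} we can choose $\beta$ acting as the projection to $L$. We can likewise choose $\alpha$ acting as the composition
\[
\Lambda_n\twoheadrightarrow U^{\otimes m}\otimes L\xrightarrow{\ \varphi\otimes\id\ }T\otimes L\hookrightarrow\Lambda_n .
\]
Then $\widehat w$ is $\varphi$ followed by the split injection $T\simeq\Hom(L,T\otimes L)\hookrightarrow\End(\Lambda_n)$. The lemma follows.
\end{proof}

\subsection{An element of the group algebra}

We now construct the generator of $\fa$. Set
\[
c=q+q^2+\cdots+q^m,\qquad M=E^{\otimes c}\otimes\Lambda .
\]
Choose distinct indices $o,j_0,j_1,\ldots,j_c$ greater than $m$, and put
\[
I=\{o,1,\ldots,m\},\qquad J=\{j_0,\ldots,j_c\}.
\]
We consider the elements $1+X$ of $G$, where $X=(x_{ij})$ is supported on the block $I\times J$. A polynomial in the entries $x_{ij}$ is \emph{reduced} if it has degree less than $q$ in each variable. Every function $k^{I\times J}\to k$ is represented by a unique reduced polynomial.

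Let $s_i$ ($i\in I$) and $t_j$ ($j\in J$) be indeterminates, and consider the monomials
\[
s^{\mathbf a}=s_o^r\prod_{i=1}^m s_i^{q^i},\qquad t^{\mathbf b}=t_{j_0}^r\,t_{j_1}\cdots t_{j_c}.
\]
Both have degree $c+r$. For a polynomial $P$ in the $x_{ij}$, let $\ell(P)$ be the coefficient of $s^{\mathbf a}t^{\mathbf b}$ in the result of substituting $x_{ij}=s_it_j$. Since $r<q$, the functional $\ell$ vanishes on every monomial that is not reduced.

\begin{definition}[{\bf The element $\zeta$}]
Let $\zeta_X\in k$, for $X\in k^{I\times J}$, be the unique scalars such that $\sum_X\zeta_XP(X)=\ell(P)$ for all reduced polynomials $P$. We define
\[
\zeta=\sum_X\zeta_X\,(1+X)\in k[G],
\]
and we let $\fa$ be the two-sided ideal generated by $\zeta$.
\end{definition}

A different choice of $o,j_0,\ldots,j_c$ replaces $\zeta$ by its conjugate under a permutation matrix. So $\fa$ does not depend on this choice.

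For an arbitrary polynomial $P$ we write $\zeta(P)=\sum_X\zeta_XP(X)$. The matrix coefficients of $M$ are not reduced, so we must compare $\zeta(P)$ with $\ell(P)$ for a larger class of polynomials. Let $\cA_0$ be the span of all products of $r$ minors of $X$. The minors may have any size, including the empty minor $1$. For $d\geq 0$, let $\cA_d$ be the span of the products $P_1P_2$ with $\deg P_1\leq d$ and $P_2\in\cA_0$. For $d<0$ set $\cA_d=0$.

\begin{lemma}[{\bf Comparison lemma}]\label{lem:compare}
If $d<c$ then $\zeta$ and $\ell$ both vanish on $\cA_d$. Moreover $\zeta(P)=\ell(P)$ for all $P\in\cA_c$.
\end{lemma}

\begin{proof}
The substitution $x_{ij}=s_it_j$ kills all minors of size at least $2$. It therefore sends $\cA_d$ to polynomials of degree at most $d+r$ in the variables $s_i$. So $\ell$ vanishes on $\cA_d$ for $d<c$.

Let $\tau P$ be obtained from $P$ by deleting the monomials that are not reduced. In terms of the Hasse derivatives $\partial^{(\nu)}$, where $\nu$ ranges over $I\times J$ matrices of nonnegative integers, we have
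\begin{equation}\label{eq:tau}
\tau P=\sum_\nu(-1)^{|\nu|}\,x^{q\nu}\,\partial^{(q\nu)}P .
\end{equation}
It suffices to check this in one variable, on a monomial $x^{qa+b}$ with $0\leq b<q$. By Lucas's theorem $\binom{qa+b}{q\nu}\equiv\binom a\nu \pmod p$, and $\sum_\nu(-1)^\nu\binom a\nu$ is $1$ if $a=0$ and is $0$ otherwise.

A minor has degree at most $1$ in each variable, and each of its partial derivatives is zero or a minor up to sign. Hence $\cA_0$ is stable under Hasse derivatives, and its elements have degree at most $r$ in each variable. Now apply the Leibniz rule to $\partial^{(q\nu)}(P_1P_2)$ with $P_2\in\cA_0$. In every nonzero term, $P_1$ is differentiated to total order at least
\[
\sum_{\nu_{ij}>0}(q\nu_{ij}-r)\ \geq\ (q-r)|\nu|.
\]
So for $P\in\cA_d$ we have $x^\nu\partial^{(q\nu)}P\in\cA_{d-(q-r-1)|\nu|}$. Since $r\leq q-2$, this lies in $\cA_{d-1}$ whenever $\nu\neq0$.

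The monomials $x^{q\nu}$ and $x^\nu$ define the same function on $k^{I\times J}$. By \eqref{eq:tau}, the polynomial $\tau P$ thus defines the same function as $P+P'$ for some $P'\in\cA_{d-1}$. Therefore
\[
\zeta(P)+\zeta(P')=\zeta(\tau P)=\ell(\tau P)=\ell(P).
\]
Both assertions about $\zeta$ follow by induction on $d$.
\end{proof}

We can now compute the action of $\zeta$ on $M$. Put $\xi=\sum_{i\in I}s_ie_i$ and $\eta=\sum_{j\in J}t_je_j^*$. Let $\iota_\eta$ denote contraction with $\eta$ on $\bigwedge E$, and define
\[
D(\xi,\eta)=(\xi\wedge\iota_\eta)^{\otimes r}.
\]
This is a polynomial in $s$ and $t$ with values in $\End(\Lambda)$. It is the part of top degree in the action of $1+\xi\otimes\eta$ on $\Lambda=(\bigwedge E)^{\otimes r}$. Its coefficients therefore commute with $\GL_r$. They involve only the indices in $I\cup J$, so they lie in $R$ by Lemma~\ref{lem:howe}.

Let $\Gamma^cE\subset E^{\otimes c}$ be the space of symmetric tensors. Regarding $E\otimes E^\vee$ as a space of endomorphisms of $E$, we obtain a sub-bimodule
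\[
B=\Gamma^cE\otimes (E^\vee)^{\otimes c}\otimes R\ \subset\ \End(M).
\]
Here $G$ acts on the left through the first and third factors, and on the right through the second and third.

\begin{lemma}\label{lem:action}
The element $\zeta$ acts on $M$ as the coefficient of $s^{\mathbf a}t^{\mathbf b}$ in
$\xi^{\otimes c}\otimes\eta^{\otimes c}\otimes D(\xi,\eta)$. In particular, the image of $\fa$ in $\End(M)$ lies in $B$. The ideal $\fa^2$ acts on $M$ by zero.
\end{lemma}

\begin{proof}
Since $I$ and $J$ are disjoint, each matrix coefficient of $1+X$ on $\bigwedge E$ is zero or a minor of $X$ up to sign. So the matrix coefficients of $1+X$ on $M$ lie in $\cA_c$. By Lemma~\ref{lem:compare}, $\zeta$ acts as the coefficient of $s^{\mathbf a}t^{\mathbf b}$ in
\[
(1+\xi\otimes\eta)^{\otimes c}\otimes(1+\xi\wedge\iota_\eta)^{\otimes r}.
\]
Only the term of top degree $c+r$ contributes. This proves the first two assertions.

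Write $\eta^{\otimes c}=\sum_\mu t^\mu\gamma_\mu$. For a vector $v=\sum v_ie_i$ with indeterminate coordinates, we have
\[
\eta^{\otimes c}(v^{\otimes c})=\Big(\sum_{j\in J}t_jv_j\Big)^c.
\]
This is a $q$th power, so all its exponents are divisible by $q$. The coefficients of such tensors $v^{\otimes c}$ span $\Gamma^cE$. It follows that $\gamma_\mu$ vanishes on $\Gamma^cE$ whenever $t^\mu$ divides $t^{\mathbf b}$. Thus $\zeta$ annihilates the submodule $\Gamma^cE\otimes\Lambda$ of $M$, and so does $\fa$. This submodule contains $\fa M$, so $\fa^2M=0$.
\end{proof}

\subsection{Proof of the embedding theorem}

For a vector $v=\sum v_ie_i$ with indeterminate coordinates, write $v^{[q^h]}=\sum v_i^{q^h}e_i$. The coefficients of the monomials in $v^{\otimes c}$ form a basis of $\Gamma^cE$. There is therefore a unique linear map
\[
\pi\colon \Gamma^cE\to E^{\otimes m}\qquad\text{with}\qquad \pi(v^{\otimes c})=v^{[q]}\otimes v^{[q^2]}\otimes\cdots\otimes v^{[q^m]}.
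\]
Every $g\in G$ has entries in $\F_q$, so $(gv)^{[q^h]}=g\,v^{[q^h]}$. Hence $\pi$ is $G$-equivariant.

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Composing the map $\fa\to B$ of Lemma~\ref{lem:action} with $\pi$, and reordering the factors, we obtain a map of bimodules
\[
\Phi\colon \fa\to (E^\vee)^{\otimes c}\otimes\big(E^{\otimes m}\otimes R\big).
\]
We define
\[
I(\cF)=\Phi^{-1}\big((E^\vee)^{\otimes c}\otimes W(\cF)\big).
\]
This is a two-sided ideal, and it contains $\fa^2$ by Lemma~\ref{lem:action}. Clearly $\cF'\subseteq \cF$ implies $I(\cF')\subseteq I(\cF)$. It remains to prove the converse.

\para{The image of $\zeta$}
By Lemma~\ref{lem:action}, $\Phi(\zeta)$ is the coefficient of $s^{\mathbf a}t^{\mathbf b}$ in
\[
\eta^{\otimes c}\otimes\xi^{[q]}\otimes\cdots\otimes\xi^{[q^m]}\otimes D(\xi,\eta).
\]
The last factor has degree $r<q$ in $s$. By the uniqueness of base-$q$ expansions, the monomial $s^{\mathbf a}$ arises only by taking $s_i^{q^i}$ from $\xi^{[q^i]}$ for each $i$, and $s_o^r$ from $D(\xi,\eta)$. Writing $D(e_o,\eta)=\sum_\nu t^\nu D_\nu$, we find that
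\begin{equation}\label{eq:phizeta}
\Phi(\zeta)=\sum_{\mu+\nu=\mathbf b}\gamma_\mu\otimes\big(e_1\otimes\cdots\otimes e_m\otimes D_\nu\big),
\end{equation}
where $|\mu|=c$ and $|\nu|=r$. The tensors $\gamma_\mu$ are linearly independent. The term with $t^\nu=t_{j_0}^r$ involves the operator $D_*=D(e_o,e_{j_0}^*)$.

\para{Separating the ideals}
Suppose that $\cF'\not\subseteq\cF$, and take $n$, $\alpha$, $\beta$ and $w$ as in Lemma~\ref{lem:realize}. We choose the indices $o,j_0,\ldots,j_c$ in the definition of $\zeta$ to be greater than $n$. Then $G_n$ fixes each $\gamma_\mu$ and commutes with each $D_\nu$. By \eqref{eq:phizeta},
\[
\Phi(\alpha\zeta\beta)=\sum_{\mu+\nu=\mathbf b}\gamma_\mu\otimes wD_\nu .
\]
Since $W(\cF')$ is a right $R$-module containing $w$, we have $\alpha\zeta\beta\in I(\cF')$.

Assume for a contradiction that $\alpha\zeta\beta\in I(\cF)$. Then $wD_*\in W(\cF)$. Take $n'$ greater than all indices in use, and for $n<i\leq n'$ let $L_i$ be the line $\bigwedge^r(e_i\otimes U)$. The group $H$ acts trivially on $L_i$, and $\Lambda_n\otimes L_i$ is a summand of $\Lambda_{n'}$. Restricting to $\Lambda_n\otimes L_{j_0}$ and projecting to $\Lambda_n\otimes L_o$ gives an $H$-map
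\[
\End(\Lambda_{n'})\to\Hom(\Lambda_n\otimes L_{j_0},\ \Lambda_n\otimes L_o)\simeq \End(\Lambda_n).
\]
The operator $D_*$ maps $L_{j_0}$ isomorphically to $L_o$. So this map carries $\widehat{wD_*}$ to a nonzero multiple of $\widehat w$. As $\cF$ is a subfunctor, we conclude that $w\in W(\cF)$, contrary to the choice of $w$. Thus $I(\cF')\not\subseteq I(\cF)$.
\end{proof}

\section{Application: the ascending chain condition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=3$ if $p$ is odd and $r=4$ if $p=2$. Since $q\geq 5$, and so $q\geq 8$ when $p=2$, we have $r\leq q-2$. By Proposition~\ref{pr:nonnoeth}, for some $m$ the functor $\Hom_{\SL_r}(U^{\otimes m},-)$ has an infinite strictly ascending chain of subfunctors. By Theorem~\ref{thm:embed} this yields an infinite strictly ascending chain of two-sided ideals in $\F_q[G]$.

Next let $S=\SL_\infty(\F_q)$, a normal subgroup of $G$ of index $q-1$. As an $\F_q[S]$-bimodule, $\F_q[G]$ is the direct sum of the spans of the cosets of $S$. Each summand is the regular bimodule twisted on one side by an automorphism, so its sub-bimodules correspond to the ideals of $\F_q[S]$. If $\F_q[S]$ satisfied ACC, then $\F_q[G]$ would be a Noetherian $\F_q[S]$-bimodule, and so would satisfy ACC. Hence $\F_q[S]$ does not satisfy ACC.

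Finally we change the field. Let $\Gamma$ be either $G$ or $S$. As an $\F_p[\Gamma]$-bimodule, $\F_q[\Gamma]$ is a finite direct sum of copies of $\F_p[\Gamma]$. The same argument shows that $\F_p[\Gamma]$ does not satisfy ACC. For any field $K$ of characteristic $p$, tensoring with $K$ takes a strictly ascending chain of ideals in $\F_p[\Gamma]$ to a strictly ascending chain of ideals in $K[\Gamma]$.
\end{proof}

\end{document}
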